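\documentclass{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\bX}{\mathbb X}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Db}{D^b}
\newcommand{\achi}{\overline{\chi}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\nilp}{nilp}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\soc}{soc}
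\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\title[Hereditary fractionally Calabi-Yau categories]{A short proof of the classification of hereditary fractionally Calabi-Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of van Roosmalen, an indecomposable hereditary fractionally Calabi-Yau category over an algebraically closed field is derived equivalent to the representations of a Dynkin quiver, to a tube, or to the coherent sheaves on an elliptic curve or a tubular weighted projective line. We give a short proof which treats the elliptic and the tubular case together. A lemma on traces replaces the twist functors, and the curve is read off from the line bundles. The theorems of Happel and of Artin and Stafford are not needed, nor are the classifications of noetherian, directed, or 1-Calabi-Yau hereditary categories.
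\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$. A $k$-linear abelian category $\cA$ is called \emph{fractionally Calabi-Yau} of dimension $m/n$ when $\Db\cA$ has a Serre functor $\bS$ whose $n$-th power, $n>0$, is isomorphic to the shift $[m]$. We give a new proof of the following theorem of van Roosmalen \cite[Theorem 1.1]{vR12}. As in that paper, the isomorphism is needed only on objects.

\begin{theorem}\label{thm:main}
Let $\cA$ be an indecomposable Ext-finite hereditary abelian category with Serre duality. Suppose there are integers $n>0$ and $m$ with $\bS^nX\cong X[m]$ for all $X\in\Db\cA$. Then $\cA$ is derived equivalent to one of the following:
\begin{enumerate}
\item $\rep Q$, for a Dynkin quiver $Q$;
\item $\nilp\tilde A_r$, the finite dimensional nilpotent representations of an oriented cycle with $r+1\geq1$ vertices;
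\item $\coh\bX$, for an elliptic curve or a tubular weighted projective line $\bX$.
\end{enumerate}
\end{theorem}

The proof in \cite{vR12} has three branches, and each ends in another classification theorem. Dimension less than $1$ is reduced to the classification of directed hereditary categories \cite{vR08b}. The 1-Calabi-Yau case is the subject of \cite{vR08a}, which uses twist functors \cite{ST}, ample sequences \cite{Pol} and the theorem of Artin and Stafford \cite{AS}. In the remaining case, generalized twist functors and coherent sequences produce a tilting object, to which Happel's theorem \cite{Hap} is applied. The later and broader classification in \cite{vR16} depends on \cite{vR08a}, on \cite{Hap}, and on the classification of noetherian hereditary categories \cite{RV}. Related results for categories with a stability condition are in \cite{Sung}.

The proof below uses none of these results. Its main steps are as follows. Suppose $m=n$, so that the Auslander-Reiten translation $\tau$ is periodic on objects. If $\tau Z\cong Z$ and $X$ is indecomposable, then the trace of $Z$ in $X$ either equals $X$ or lies in $\add Z$ (Lemma \ref{lem:trace}). It follows quickly that every indecomposable lies in a tube and that tubes are convex. One tilt then gives a noetherian category with a rank function. A determinant argument shows that a line bundle has exactly one simple quotient at each point. Line bundles are therefore described by divisors, and the Euler form yields a function field of genus $g$ and weights $p_x$ with $\sum(1-1/p_x)=2-2g$. The elliptic and the tubular case separate only at this equation. The case $m\neq n$ is settled by counting indecomposables.

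Apart from basic facts on quivers, curves and weighted projective lines, we quote four general results: Gabriel's theorem on quivers of finite type, the structure of a single tube, the derived equivalence attached to a split $t$-structure, and the Gabriel-Popescu theorem.

Several ideas are borrowed. The plan of proving that tubes are convex and then tilting along paths is that of \cite{vR08a,vR12}, and so is the minimality argument in the proof of Theorem \ref{thm:intube}. For $\End Z=k$ in a 1-Calabi-Yau category, Lemma \ref{lem:trace} is contained in \cite[Proposition 3.2]{vR08a}, where it is proved with a twist functor. Our proof rests instead on an observation of J{\o}rgensen on approximations \cite[Lemma 2.2]{Jor}; compare \cite{IY}. The average Euler form goes back to \cite{GL}. Defining the function field through a quotient category is standard \cite{RV,LR,Kus}, and the determinant argument is modelled on the proof of Tsen's theorem.

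\section{Preliminaries}

\subsection{Notations and conventions}\label{ss:conv}
Categories and functors are $k$-linear. The letter $\cA$ denotes an essentially small Ext-finite hereditary abelian category with Serre duality, and $\cD=\Db\cA$. We call $\cA$ \emph{indecomposable} if it is nonzero and is not a direct sum of two nonzero categories. Both $\cA$ and $\cD$ are Krull-Schmidt. An object of $\cD$ is the sum of its shifted cohomologies, and $\Hom(\cA,\cA[j])=0$ for $j\neq0,1$. We write $\Ext$ for $\Ext^1$, and $\chi=\dim\Hom-\dim\Ext$ for the Euler form.

The summands of finite sums of copies of $Z$ form the category $\add Z$. A map $g\colon Y\to Z'$ with $Z'\in\add Z$ is a \emph{left $\add Z$-approximation} if every map $Y\to Z$ factors through it. Such a map is the direct sum of a minimal approximation and a map $0\to Z''$. Minimal approximations correspond to projective covers of the $\End Z$-module $\Hom(Y,Z)$, so they are unique and compatible with finite sums. Hence any left approximation of $Y_1\oplus Y_2$ is isomorphic to a sum of maps $g_i\colon Y_i\to Z_i$ with $Z_i\in\add Z$.

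\subsection{Serre duality}\label{ss:serre}
The Serre functor is an exact autoequivalence of $\cD$ with natural isomorphisms $\Hom(X,Y)\cong\Hom(Y,\bS X)^*$. Put $\tau=\bS[-1]$, so that
\[
\Ext(X,Y)\cong\Hom(Y,\tau X)^*.
\]
Let $X\in\cA$ be indecomposable. Since $\Hom(X,\bS X)\ne0$, the object $\tau X$ lies in $\cA$ or in $\cA[-1]$. By the formula, the second case occurs exactly when $X$ is projective. Together with the dual statement, this shows that $\bS$ maps the projectives of $\cA$ onto the injectives.

We call $\cA$ \emph{periodic} if, for a fixed $n>0$, we have $\tau^nX\cong X$ for all $X\in\cD$. This condition is self-dual and is invariant under derived equivalence. It excludes nonzero projectives, so $\tau$ restricts to an exact autoequivalence of $\cA$. In a periodic category we put
\[
h(X,Y)=\sum_{i=0}^{n-1}\dim\Hom(\tau^iX,Y),\qquad
\achi(X,Y)=\sum_{i=0}^{n-1}\chi(\tau^iX,Y)=h(X,Y)-h(Y,X).
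\]
Both functions are $\tau$-invariant in each variable. The form $\achi$ is skew-symmetric and additive on short exact sequences.

\subsection{Paths and split $t$-structures}
A \emph{path} is a sequence of indecomposables $X_0,\dots,X_r$, $r\ge0$, with all $\Hom(X_i,X_{i+1})\neq0$. We then call $X_r$ a \emph{successor} of $X_0$. The following is \cite[Theorem 2.3, Lemma 3.1 and Proposition 3.2]{CR}; see also \cite{BvR}.

\begin{theorem}\label{thm:split}
Let $\cH\subseteq\cD$ be a full additive subcategory with $\Hom(\cH,\cH[j])=0$ for $j<0$. If every object of $\cD$ is a finite sum of shifts of objects of $\cH$, then $\cH$ is hereditary abelian and its inclusion extends to a triangle equivalence $\Db\cH\to\cD$.
\end{theorem}

\subsection{Systems of line bundles}
Let $\cH$ be an essentially small noetherian abelian category. A full subcategory $\cL$ of nonzero objects will be called a \emph{system of line bundles} if
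\begin{itemize}
\item every object of $\cH$ is a quotient of a finite sum of objects of $\cL$;
\item $\cL$ is closed under nonzero subobjects;
\item every nonzero morphism in $\cL$ is a monomorphism in $\cH$.
\end{itemize}

\begin{lemma}\label{lem:GP}
The $k$-linear category $\cL$ determines $\cH$ up to equivalence.
\end{lemma}

\begin{proof}
The category $\cH$ consists of the noetherian objects of a locally noetherian Grothendieck category $\cG$ \cite[II.4]{Gab62}, and $\cL$ generates $\cG$. By the Gabriel-Popescu theorem \cite{Mit}, the functor $\cG\to\Mod\cL$, $G\mapsto\Hom(-,G)|_\cL$, is fully faithful and has an exact left adjoint $\pi$. Thus $\cG\simeq\Mod\cL/\ker\pi$. A module lies in $\ker\pi$ if and only if all its cyclic submodules do. A cyclic module $\Hom(-,M)/I$ does so if and only if the maps in $I$ are jointly epimorphic onto $M$.

The sum of the images of these maps is zero or lies in $\cL$. So they fail to be jointly epimorphic exactly when they all factor through one noninvertible morphism $M'\to M$ of $\cL$. This condition refers only to $\cL$.
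\end{proof}

\section{Traces}

The \emph{trace} of $Z$ in $X$ is the image of the evaluation map $\Hom(Z,X)\otimes_kZ\to X$. Note that the next lemma puts no condition on $\End Z$.

\begin{lemma}\label{lem:trace}
Let $Z,X\in\cA$, with $\tau Z\cong Z$ and $X$ indecomposable. Then the trace of $Z$ in $X$ equals $X$ or lies in $\add Z$.
\end{lemma}

\begin{proof}
Complete the evaluation map $f$ to a triangle
\[
Z'\xrightarrow{\ f\ }X\xrightarrow{\ u\ }Y\xrightarrow{\ g\ }Z'[1],\qquad Y\cong(\ker f)[1]\oplus\coker f.
\]
Since $\Hom(Z,f)$ is onto, $\Hom(Z,u)=0$. By Serre duality $\Hom(u,\bS Z)=0$. As $\bS Z\cong Z[1]$, this says that $g$ is a left $\add Z[1]$-approximation. By \S\ref{ss:conv}, it is isomorphic to the sum of two maps
\[
g_1\colon(\ker f)[1]\to Z_1[1],\qquad g_2\colon\coker f\to Z_2[1],\qquad Z_1,Z_2\in\add Z.
\]
The cone $X[1]$ of $g$ is indecomposable, so $g_1$ or $g_2$ is invertible. If $g_2$ is, then $\coker f=0$ for degree reasons. If $g_1$ is, then $\im f\cong\coker H^{-1}(g)\cong Z_2$.
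\end{proof}

\section{Tubes}

In this section $\cA$ is periodic. We call $S\in\cA$ \emph{peripheral} if $\End S=k$ and every nonzero map $S\to\tau^iS$ is invertible. The \emph{tube} of $S$ is the full subcategory $\cT$ of objects having a finite filtration with factors among the $\tau^iS$.

By \cite[1.2]{Rin}, $\cT$ is closed under kernels, cokernels and extensions, and it is a length category with simple objects $S,\tau S,\dots,\tau^{p-1}S$, where $p\mid n$ is the period of $S$. It is connected and inherits the formula $\Ext(X,Y)\cong\Hom(Y,\tau X)^*$. A length category with these properties is equivalent to $\nilp\tilde A_{p-1}$ \cite[Proposition 1.8.2]{CK}; this goes back to \cite{Gab73}. We write $\ell$ for the length in $\cT$, and record some facts about nilpotent representations of a cycle.
\begin{itemize}
\item The indecomposables are uniserial, and there is one for each top $S'$ and each length. Its factors are $S',\tau S',\dots$, starting from the top. There is a path from any indecomposable to any other.
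\item An indecomposable of length $pl$ has endomorphism ring $k[t]/(t^l)$, and $\ker t$ has length $p$.
\item We have $h(T,T')\geq\min(\ell(T),\ell(T'))$. Indeed, one reduces to indecomposables, and then for each $j$ up to this minimum the subobject of $T'$ of length $j$ is a quotient of some $\tau^iT$.
\end{itemize}
Let $E$ be the sum of the $p$ simple objects of $\cT$. For all $X\in\cA$ we have
\begin{equation}\label{eq:E}
\chi(E,X)=-\chi(X,E),\qquad \achi(X,S)=\tfrac np\,\chi(X,E),
\end{equation}
and these numbers vanish for $X\in\cT$. We say that $\cT$ \emph{generates} $X$ if $X$ is a quotient of an object of $\cT$.

We shall prove two theorems; compare \cite[\S4]{vR12}.

\begin{theorem}\label{thm:intube}
Every indecomposable object of $\cA$ lies in a tube.
\end{theorem}

\begin{theorem}\label{thm:convex}
Let $\cT$ be a tube, and let $X\in\cA$ be an indecomposable outside $\cT$ with $\Hom(X,\cT)\neq0$. Then
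\begin{enumerate}
\item $\Hom(\cT,X)=0$;
\item $\cT$ generates all successors in $\cA$ of its indecomposable objects.
\end{enumerate}
Consequently, a path in $\cD$ that starts and ends in a tube stays in that tube.
\end{theorem}

\begin{lemma}\label{lem:long}
Let $X$ be indecomposable with $\Hom(\cT,X)\neq0$. Then $\cT$ generates $X$, or $X$ has arbitrarily long subobjects in $\cT$. In particular, if no object of $\cA$ has arbitrarily long subobjects in $\cT$, then $\cT$ generates all its successors in $\cA$.
\end{lemma}

\begin{proof}
Suppose that $\cT$ does not generate $X$, and that $X'\subseteq X$ has maximal length among the subobjects in $\cT$. For $T\in\cT$, the trace of $\bigoplus_{i=0}^{n-1}\tau^i(T\oplus X')$ in $X$ lies in $\cT$ by Lemma \ref{lem:trace}. It contains $X'$, so it equals $X'$. Thus every map from $\cT$ to $X$ lands in $X'$, and $0\neq X'\neq X$.

The pullback of a map $T\to X/X'$ along $X\to X/X'$ is an extension of $T$ by $X'$. It lies in $\cT$, so it maps into $X'$. Hence $\Hom(\cT,X/X')=0$, and $\Ext(X/X',X')=0$ by Serre duality. So $X$ decomposes, a contradiction. The last statement follows by induction along a path.
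\end{proof}

Dually, an indecomposable $X$ with $\Hom(X,\cT)\ne0$ embeds in an object of $\cT$ or has arbitrarily long quotients in $\cT$.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
(1) Suppose $\Hom(\cT,X)\neq0$. If $\cT$ generates $X$, then the quotients of $X$ in $\cT$ have bounded length, so $X$ also embeds in an object of $\cT$. Then $X$ is the image of a map in $\cT$, contrary to $X\notin\cT$. Dually, $X$ does not embed in an object of $\cT$. So $X$ has arbitrarily long quotients $T$ and arbitrarily long subobjects $T'$ in $\cT$. This contradicts $h(T,T')\leq h(X,X)$.

(2) By (1) we have $\Ext(X,\cT)=0$. So $h(X,-)$ is additive on $\cT$, and it is positive on the simple objects. A subobject $T\in\cT$ of an object $Y$ therefore satisfies $\ell(T)\leq h(X,T)\leq h(X,Y)$, and Lemma \ref{lem:long} applies.

Finally, a path in $\cD$ from $\cT$ to $\cT$ stays in $\cA$ for degree reasons. If it left $\cT$, its last term outside $\cT$ would contradict (1) and (2).
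\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intube}]
Let $X$ be indecomposable. Consider the nonzero objects which are both a quotient of a $\tau$-shift of $X$ and a subobject of a $\tau$-shift of $X$. Among them choose $S$ with $h(S,S)$ minimal. The image $I$ of a nonzero map $f\colon S\to\tau^iS$ is again such an object. The maps $S\twoheadrightarrow I\hookrightarrow\tau^iS$ induce injections
\[
\Hom(\tau^jI,I)\to\Hom(\tau^jS,\tau^iS),
\]
and by minimality all of them are bijective. For $j=i$, we find that the identity factors as $\tau^iS\twoheadrightarrow\tau^iI\to I\hookrightarrow\tau^iS$. So $f$ is invertible. Hence $S$ is peripheral, and $X$ lies in its tube by Theorem \ref{thm:convex}(1).
\end{proof}

\begin{corollary}\label{cor:sign}
Let $X$ and $Y$ be indecomposable, with $X$ in the tube $\cT$. Then $\achi(X,Y)>0$ if and only if $Y\notin\cT$ and $\Hom(\cT,Y)\neq0$. In this case $h(X,Y)>0$ and $\Ext(\cT,Y)=0$.
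\end{corollary}

\begin{proof}
If $\achi(X,Y)>0$, then $h(X,Y)>0$, and $Y\notin\cT$ because $\achi$ vanishes on $\cT\times\cT$. Conversely, let $Y\notin\cT$ and $\Hom(\cT,Y)\ne0$. Theorem \ref{thm:convex}(1) gives $\Hom(Y,\cT)=0$, so $\Ext(\cT,Y)=0$. The additive function $\achi(-,Y)$ then agrees with $h(-,Y)$ on $\cT$, and it is positive on the simple objects.
\end{proof}

\section{Elliptic curves and weighted projective lines}\label{sec:models}

Let $C$ be a smooth projective curve with a positive integer $p_x$ attached to each closed point $x$, almost all equal to $1$. A \emph{divisor} is a finite sum $D=\sum d_xx$ with $d_x\in\frac1{p_x}\bZ$. We put $\deg D=\sum d_x$, $\lfloor D\rfloor=\sum\lfloor d_x\rfloor x$ and
\[
\Gamma(D)=\{f\in k(C)^\times\mid \dv f+D\geq0\}\cup\{0\}.
\]
Let $\cL(C,p)$ be the category whose objects are the divisors, with $\Hom(D,D')=\Gamma(D'-D)$ and with multiplication as composition. If all $p_x=1$, this is the category of line bundles on $C$, which is a system of line bundles in $\coh C$.

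For $C=\bP^1$, let $\bX$ be the weighted projective line with weights $p_x$. It is \emph{tubular} if $\sum(1-1/p_x)=2$. We recall its description from \cite{GL,CK}. Choose for each $x$ a nonzero linear form $q_x\in k[u,v]$ vanishing at $x$. The coordinate ring $B$ of $\bX$ arises from $k[u,v]$ by adjoining elements $s_x$ with $s_x^{\,p_x}=q_x$. It is graded by the abelian group with generators $\vec c=\deg u=\deg v$ and $\vec x=\deg s_x$ and relations $p_x\vec x=\vec c$. Its homogeneous components are the spaces $\prod s_x^{a_x}\cdot k[u,v]_a$ with $0\le a_x<p_x$. The category $\coh\bX$ is noetherian, the sheaves $\cO(\vec a)$ form a system of line bundles in it, and $\Hom(\cO(\vec a),\cO(\vec b))=B_{\vec b-\vec a}$.

Multiplication by $\prod q_x^{\lfloor d_x\rfloor}$ identifies $\Gamma(D)$ with $k[u,v]_{\deg\lfloor D\rfloor}$. Therefore
\[
D\longmapsto\cO\Bigl(\sum p_xd_x\,\vec x\Bigr),\qquad
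\Gamma(D'-D)\ni f\longmapsto f\prod s_x^{\,p_x(d'_x-d_x)}
\]
is an equivalence from $\cL(\bP^1,p)$ to this system of line bundles.

\section{Classification of hereditary fractionally Calabi-Yau categories}

We treat dimension $1$ first, and then the smaller dimensions.

\subsection{Categories of dimension 1}\label{ss:one}
Let $\cA$ be indecomposable and periodic. By Theorem \ref{thm:intube} it contains a tube $\cT$, and we assume that $\cA\neq\cT$. Let $E$ be the sum of the $p$ simple objects of $\cT$. Define the \emph{rank} on $\cD$ by $\rk X=\sum_j(-1)^j\dim\Hom(X,E[j])$. It is additive and $\tau$-invariant, and it vanishes on $\cT$.

\subsubsection{A $t$-structure}

\begin{proposition}\label{prop:tilt}
There is a hereditary abelian category $\cH$ with $\cT\subseteq\cH\subseteq\cD$ and $\Db\cH\simeq\cD$ such that
\begin{enumerate}
\item $\rk X\geq0$ for all $X\in\cH$;
\item every indecomposable of $\cH$ is a successor, in $\cH$, of an indecomposable of positive rank.
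\end{enumerate}
\end{proposition}

\begin{proof}
Among the indecomposables of $\cD$ lying in no shift of $\cT$, let $\cP$ consist of those $X$ with $\Hom(X,\cT)\neq0$. By Serre duality, $\cP[1]$ consists of those $Y$ with $\Hom(\cT,Y)\neq0$. The class $\cP$ is nonempty, because $\cA$ is indecomposable and differs from $\cT$.

Let $\cU$ be the class of successors of $\cP$ in $\cD$. It is $\tau$-invariant. If an indecomposable $X$ has a nonzero map to some $Y\in\cU$, then $\Hom(\tau^{-1}Y,X[1])\ne0$, and so $X[1]\in\cU$. This shows that $\cU[1]\subseteq\cU$. It also shows that having a shift in $\cU$ passes along nonzero maps in both directions. Since $\cA$ is indecomposable, every indecomposable has a shift in $\cU$. There is a least such shift, because $\cU\subseteq\bigcup_{j\geq-1}\cA[j]$. Hence Theorem \ref{thm:split} applies to $\cH=\add(\cU\setminus\cU[1])$.

The indecomposables of $\cT$ lie in $\cU$. They do not lie in $\cU[1]$, since by Theorem \ref{thm:convex} no path from $\cT$ to $\cT$ passes through $\cP[1]$. So $\cT\subseteq\cH$. An indecomposable $X\in\cH$ outside $\cT$ is not in $\cP[1]$, so $\Hom(\cT,X)=0$ and $\rk X=\dim\Hom(X,E)$. This proves (1), and shows that $\rk X>0$ if $X\in\cP$. For (2), note that a path from $\cP$ to an object of $\cH$ lies in $\cU$ and avoids $\cU[1]$.
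\end{proof}

From now on we work in $\cH$. It is periodic, and $\cT$ is one of its tubes.

\subsubsection{Torsion objects and line bundles}
Objects of rank zero will be called \emph{torsion}. They form a $\tau$-invariant Serre subcategory $\cH_0$. A \emph{line bundle} is an indecomposable object whose rank is the smallest positive one.

\begin{proposition}\label{prop:noeth}\leavevmode
\begin{enumerate}
\item An indecomposable of positive rank has no nonzero torsion subobject.
\item If $L$ is a line bundle and $X\neq0$ is torsion, then $\achi(L,X)>0$.
\item Torsion objects have finite length, $\cH$ is noetherian, and its line bundles form a system of line bundles $\cL$.
\end{enumerate}
\end{proposition}

\begin{proof}
On any tube the rank is proportional to the length. If the tube is not torsion, then $\rk Y$ bounds the length of the subobjects of $Y$ in that tube. So Lemma \ref{lem:long} gives:
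\begin{equation}\label{eq:gen}
\text{a tube which is not torsion generates all its successors in $\cH$.}
\end{equation}

(1) Let $X$ be an indecomposable torsion object. By Proposition \ref{prop:tilt}(2) and \eqref{eq:gen}, it receives a nonzero map from an indecomposable of positive rank. By Theorem \ref{thm:convex}(2), the tube of $X$ generates all successors of $X$, so these are torsion. This proves (1). It follows that a nonzero subobject of a line bundle is a line bundle with torsion quotient, and that nonzero maps between line bundles are monomorphisms.

(2) Since $\rk L>0$, we have $\Hom(L,\cT)\ne0$, and $L$ embeds in no object of $\cT$. By the dual of Lemma \ref{lem:long}, there are line bundles $L'\subset L$ with $L/L'\in\cT$ of arbitrarily large length $l$. By \eqref{eq:E},
\[
\achi(L',X)=\achi(L,X)+l\,\tfrac np\rk X.
\]
So it suffices to prove:
\begin{equation}\label{eq:ample}
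\text{for each indecomposable $X$, we have $\achi(L',X)>0$ when $l\gg0$.}
\end{equation}
This is clear if $\rk X>0$. If $X$ is torsion, it is a successor of an indecomposable $M$ of positive rank, and $h(L',M)>0$ for $l\gg0$. Then the tube of $L'$ generates $X$ by \eqref{eq:gen}, and Corollary \ref{cor:sign} applies.

(3) By (2), the length of a torsion object $X$ is at most $\achi(L,X)$. In an ascending chain of subobjects of any object $X$, the rank is constant from some term $X_1$ on. Modulo $X_1$, the rest of the chain lies in the sum of the torsion summands of $X/X_1$, by (1). So the chain stops, and $\cH$ is noetherian.

Let $X'$ be the largest subobject of $X$ which is a quotient of a finite sum of line bundles, and suppose $X'\ne X$. Apply \eqref{eq:ample} and Corollary \ref{cor:sign} to the summands of $X'\oplus X/X'$. We obtain a line bundle $M=\tau^iL'$ with $\Hom(M,X/X')\neq0$ and $\Ext(M,X')=0$. A nonzero map $M\to X/X'$ then lifts to $X$, which contradicts the choice of $X'$.
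\end{proof}

\subsubsection{Points}
Let $\Omega$ be the set of $\tau$-orbits of simple torsion objects. We call its elements \emph{points}. A point $x$ gives a tube $\cT_x$. Let $p_x$ be the number of its simple objects and $E_x$ their sum. By Serre duality there are no extensions between simple objects in different orbits, so $\cH_0=\bigoplus_x\cT_x$. For a line bundle $L$, Proposition \ref{prop:noeth}(1) gives $\Ext(L,\cH_0)=0$. Thus $\Hom(L,-)$ is exact on $\cH_0$, and its dimension is $\chi(L,-)$.

\begin{proposition}\label{prop:one}
For every line bundle $L$ and every point $x$, we have $\dim\Hom(L,E_x)=1$.
\end{proposition}

\begin{proof}
Call this dimension $r$. By Proposition \ref{prop:noeth}(2) we have $r\geq1$, so $L$ has a simple quotient $S\in\cT_x$. For $l\ge1$ let $T_l$ be the indecomposable with top $S$ and length $lp_x$. Its class in $K_0(\cH)$ is $l[E_x]$. The map $L\to S$ lifts to an epimorphism $L\to T_l$. By \eqref{eq:E}, the kernel $L'$ satisfies
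\[
\chi(L',E_x)=r,\qquad\dim\Hom(L',L)\geq\chi(L',L)=\chi(L,L)+lr.
\]
We show that $\dim\Hom(L',L)\leq l+1$. For large $l$ this forces $r=1$.

Put $T=T_{l+1}$ and $R=\End T=k[t]/(t^{l+1})$. The $R$-modules $\Hom(L,T)$ and $\Hom(L',T)$ have dimension $(l+1)r$. On each of them the kernel of $t$ has dimension $r$, because the kernel of $t$ on $T$ has class $[E_x]$. So both are free of rank $r$. After a choice of bases, each $\varphi\colon L'\to L$ induces an $r\times r$ matrix $\varphi^*$ over $R$, depending linearly on $\varphi$.

Let $\varphi\neq0$. Then $N=\coker\varphi$ is torsion of class $l[E_x]$. For each simple $S'\in\cT_x$, its Jordan-H\"older multiplicities satisfy
\[
[N:S']-[N:\tau S']=\chi(S',N)=l\chi(S',E_x)=0.
\]
So all simple objects of $\cT_x$ occur in $N$ with the same multiplicity $\mu$, and $\mu r\leq\chi(L,N)=lr$. Hence
\[
\dim\ker\varphi^*=\dim\Hom(N,T)\leq[N:\soc T]=\mu\leq l.
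\]
By the Smith normal form, a square matrix over $R$ with determinant zero has a kernel of dimension at least $l+1$. Therefore $\det\varphi^*\neq0$.

The $l+1$ coefficients of $\det\varphi^*\in R$ are thus homogeneous polynomials of degree $r$ on $\Hom(L',L)$ with no common nontrivial zero. Since $k$ is algebraically closed, $\dim\Hom(L',L)\leq l+1$.
\end{proof}

Thus a line bundle $M$ has a unique subobject $M'$ such that $S_x(M):=M/M'$ is a simple object of $\cT_x$. This extension does not split, so $S_x(M')\cong\tau S_x(M)$ by Serre duality. By iteration we get a chain
\[
M=M^x_0\supset M^x_1\supset M^x_2\supset\cdots,
\]
in which $M^x_l$ is the only subobject whose quotient lies in $\cT_x$ and has length $l$. The chain can also be continued to the left. Indeed, there is a nonsplit extension of $\tau^{-1}S_x(M)$ by $M$. Its middle term is a line bundle, since a nonzero torsion subobject would split the extension.

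\subsubsection{Divisors}
We define divisors on $\Omega$ as in \S\ref{sec:models}. For a nonzero map $\varphi\colon M\to N$ of line bundles, let $p_xv_x(\varphi)$ be the length of the $\cT_x$-component of $\coker\varphi$, and put $\dv\varphi=\sum v_x(\varphi)x$. This divisor is additive under composition. We have $\im\varphi=\bigcap_xN^x_{p_xv_x(\varphi)}$, so $\varphi$ factors through a nonzero map of line bundles $\psi\colon M'\to N$ if and only if $\dv\varphi\geq\dv\psi$. Since different tubes $\cT_x$ are orthogonal, we also have
\begin{equation}\label{eq:top}
S_x(M)\cong\tau^{p_xv_x(\varphi)}S_x(N).
\end{equation}

A \emph{rational map} is a morphism between line bundles in $\cH/\cH_0$. Every nonzero map in $\cL$ gives an invertible rational map. By the calculus of fractions, finitely many rational maps from $M$ to $M'$ can be written as $\psi^{-1}\varphi_i$, with $\varphi_i\colon M\to N$ and a common denominator $\psi\colon M'\to N$. After discarding torsion summands, $N$ is a line bundle. Two fractions for the same rational map agree after composing with nonzero maps into a further line bundle. Hence $\dv(\psi^{-1}\varphi)=\dv\varphi-\dv\psi$ is well defined for nonzero rational maps. It is additive and still satisfies \eqref{eq:top}. By the factorization criterion above, a nonzero rational map is a morphism of $\cH$ if and only if its divisor is $\geq0$.

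Fix a line bundle $L$, and let $K$ be the division algebra of rational maps from $L$ to $L$. Define $\Gamma(D)\subseteq K$ as in \S\ref{sec:models}. Moving up and down the chains, we find for each divisor $D$ a line bundle $L(D)$ and a rational map $\iota_D$ from $L$ to $L(D)$ with divisor $D$. Then $f\mapsto\iota_{D'}f\iota_D^{-1}$ gives isomorphisms
\begin{equation}\label{eq:hom}
\Gamma(D'-D)\cong\Hom(L(D),L(D')),
\end{equation}
which turn multiplication into composition.

Every line bundle $M$ is isomorphic to some $L(D)$. Indeed, $\chi(L^x_{lp_x},M)=\chi(L,M)+l$ is positive for large $l$, so there is a nonzero rational map $\iota$ from $L$ to $M$. For $D=\dv\iota$, the rational map $\iota\,\iota_D^{-1}$ has divisor zero, so it is an isomorphism in $\cH$.

\begin{lemma}\label{lem:RR}
For every divisor $D$ we have
\[
\chi(L,L(D))=\chi(L,L)+\deg\lfloor D\rfloor,\qquad\achi(L,L(D))=n\deg D.
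\]
If $\deg D>0$, then $\dim\Gamma(D)=\chi(L,L)+\deg\lfloor D\rfloor$. For $f\in K^\times$ we have $\deg\dv f=0$.
\end{lemma}

\begin{proof}
Both formulas hold for $D=0$. By \eqref{eq:top}, the cokernel of $L(D-\frac1{p_x}x)\to L(D)$ is the simple object $\tau^{-p_xd_x}S_x(L)$. By Proposition \ref{prop:one}, the value of $\chi(L,-)$ on this object is $1$ if $d_x\in\bZ$ and $0$ otherwise, and the value of $\achi(L,-)$ is $n/p_x$. The formulas follow. If $\deg D>0$, then $\Ext(L,L(D))=0$ by Corollary \ref{cor:sign}. Finally, $L(\dv f)\cong L$ gives $\deg\dv f=0$.
\end{proof}

\subsubsection{The curve}

\begin{proposition}\label{prop:curve}
The algebra $K$ is the function field of a smooth projective curve $C$. The set $\Omega$ is the set of closed points of $C$, and $v_x$ is the order of vanishing at $x$. If $g$ is the genus of $C$, then
\[
\sum_x\Bigl(1-\frac1{p_x}\Bigr)=2-2g.
\]
\end{proposition}

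\begin{proof}
\emph{Each $v_x$ is a valuation with residue field $k$.} By \eqref{eq:top}, $v_x$ takes integer values on $K^\times$. Put $v_x(0)=\infty$. The maps $\varphi\colon L\to N$ with $p_xv_x(\varphi)\geq l$ are those with image in $N^x_l$, so they form a subspace. Taking common denominators, we get $v_x(f+f')\geq\min(v_x(f),v_x(f'))$.

Now let $f=\psi^{-1}\varphi$ satisfy $v_x(f)\geq0$, and put $l=p_xv_x(\psi)$. Both $\varphi$ and $\psi$ induce maps $L\to N^x_l/N^x_{l+1}$, and the second is nonzero. They are proportional by Proposition \ref{prop:one}. So $v_x(f-\lambda)>0$ for some $\lambda\in k$.

\emph{$K$ is commutative.} The ring $\Gamma(0)=\End L$ is a finite dimensional domain, so it equals $k$. Hence every $f\in K\setminus k$ has a pole, and it has a zero because $\deg\dv f=0$. Such an $f$ exists by Lemma \ref{lem:RR}. No two of the elements $f-\lambda$, $\lambda\in k$, have a common zero, so $\Omega$ is infinite. A commutator $ff'-f'f$ vanishes at every point where neither $f$ nor $f'$ has a pole. It thus has infinitely many zeros, so it is $0$.

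\emph{$K$ is a function field in one variable.} Fix $x\in\Omega$. By Lemma \ref{lem:RR} there are $f_2,f_3\in K$ with poles of order $2$ and $3$ at $x$ and with no other poles. Any element of the ring $R=\bigcup_j\Gamma(jx)$ can be moved into the finite dimensional space $\Gamma(x)$ by subtracting scalar multiples of the $f_2^i$ and the $f_2^if_3$. So $R$ is a finitely generated $k[f_2]$-module. Let $u\in K^\times$ have pole divisor $D$. For large $j$ there is a nonzero $w\in\Gamma(jx-D)$, and then $w,wu\in R$. So $K$ is the field of fractions of $R$, and it is finite over $k(f_2)$.

Let $C$ be the smooth projective curve with function field $K$. Its closed points are the surjective valuations $K^\times\to\bZ$ that are trivial on $k$. The valuation $v_x$ is one of them, since $v_x(f_2/f_3)=1$. It differs from all other $v_y$, since $v_y(f_2)\geq0$. As $x$ was arbitrary, $\Omega\subseteq C$. For any closed point $c\in C$, the Riemann-Roch theorem gives a nonconstant function whose only pole is $c$. This function has a pole in $\Omega$, so $c\in\Omega$. Comparing Lemma \ref{lem:RR} with the Riemann-Roch theorem on $C$, we find $\chi(L,L)=1-g$.

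\emph{The weights.} Write $\tau L\cong L(W)$ with $W=\sum w_xx$. From $\achi(L,\tau L)=0$ we get $\deg W=0$. From $S_x(\tau L)\cong\tau S_x(L)$ and \eqref{eq:top} we get $p_xw_x\equiv-1\pmod{p_x}$, that is, $w_x-\lfloor w_x\rfloor=1-1/p_x$. In particular, almost all $p_x$ equal $1$. Lemma \ref{lem:RR} and Serre duality now give
\[
\sum_x\Bigl(1-\frac1{p_x}\Bigr)=-\deg\lfloor W\rfloor=\chi(L,L)-\chi(L,\tau L)=2\chi(L,L)=2-2g.\qedhere
\]
\end{proof}

\subsection{Categories of dimension less than 1}

\begin{proposition}\label{prop:dynkin}
Let $\cA$ be as in Theorem \ref{thm:main}, with $m\neq n$. Then $\cD\simeq\Db\rep Q$ for a Dynkin quiver $Q$.
\end{proposition}

\begin{proof}
Let $X\in\cA$ be indecomposable. Since $\tau^nX\notin\cA$, there is by \S\ref{ss:serre} a least integer $a(X)\geq0$ for which $\tau^{a(X)}X$ is a projective object of $\cA$, and $a(X)<n$. For indecomposables $X,Y\in\cA$ we have
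\begin{equation}\label{eq:a}
\Ext(Y,X)\neq0\ \Longrightarrow\ a(X)<a(Y).
\end{equation}
Otherwise, applying $\tau^{a(Y)}$ would give a nonsplit extension in $\cA$ ending in a projective.

Consider the graph on the isomorphism classes of indecomposable projectives, with an edge wherever there is a nonzero map. Let $P$ be the sum of $N$ vertices spanning a connected subgraph, and let $\Lambda=\End P$. Subobjects of projectives are projective, so the kernel and the image of a map in $\add P$ are summands of its source. Hence $\Lambda$ is hereditary, and $\fmod\Lambda\simeq\rep Q$ for a connected acyclic quiver $Q$ with $N$ vertices. The functor $\Db\fmod\Lambda\simeq K^b(\add P)\to\cD$ is fully faithful; call its essential image $\cD_P$. It sends modules into $\cA$, because a projective resolution of length one corresponds to a monomorphism in $\add P$.

By \eqref{eq:a}, the Auslander-Reiten translation of $\fmod\Lambda$ lowers $a$ on every nonprojective indecomposable. So $\Lambda$ has at most $nN$ indecomposable modules. By Gabriel's theorem \cite{Gab72}, a connected quiver with finitely many indecomposables is Dynkin. In particular $Q$ is a tree, and each of its $N(N+1)/2$ segments is the support of an indecomposable. Thus $N<2n$. It follows that all connected components of the graph are finite.

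Now let $P=\bigoplus P_i$ be the sum over a whole component. We claim that $\bS P_i\in\cD_P$. A nonzero map $P_i\to\bS P_i$ has projective kernel and injective cokernel, so it gives an exact sequence
\[
0\to P'\to P_i\to\bS P_i\to\bS P''\to0
\]
with $P'$ and $P''$ projective. Each indecomposable summand of $P'$ has a nonzero map to $P_i$. Each indecomposable summand of $P''$ receives a nonzero noninvertible map from $P_i$. So $P',P''\in\add P$, and the claim follows by induction along the acyclic quiver $Q$.

Thus $\cD_P$ is stable under $\bS$. It is also stable under $\bS^{-1}$, which agrees with $\bS^{n-1}[-m]$ on objects. Every indecomposable of $\cA$ is a $\tau$-shift of a projective, so it lies in $\cD_P$ for some component. The categories $\cD_P$ of different components are orthogonal. Since $\cA$ is indecomposable, there is only one component, and $\cD=\cD_P$.
\end{proof}

\subsection{Proof of the classification}

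\begin{proof}[Proof of Theorem \ref{thm:main}]
If $m\neq n$, then Proposition \ref{prop:dynkin} gives case (1). If $m=n$, then $\cA$ is periodic, and if it is a tube we are in case (2).

Otherwise, by Propositions \ref{prop:tilt} and \ref{prop:noeth}, $\cA$ is derived equivalent to a noetherian category $\cH$ with a system of line bundles $\cL$. By \eqref{eq:hom} and Proposition \ref{prop:curve}, we have $\cL\simeq\cL(C,p)$ with $\sum(1-1/p_x)=2-2g$. So either $g=1$ and all $p_x=1$, or $g=0$ and the weights are tubular. Let $\bX$ be the corresponding elliptic curve or weighted projective line. By \S\ref{sec:models}, the category $\coh\bX$ also has a system of line bundles equivalent to $\cL(C,p)$. Lemma \ref{lem:GP} gives $\cH\simeq\coh\bX$, which is case (3).
\end{proof}

\end{document}
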